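\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lp}{\Lambda_{\mathtt p}}
\newcommand{\Pu}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Lc}{\mathtt L}
\newcommand{\Hc}{\mathtt H}
\newcommand{\Ec}{\mathtt E}
\newcommand{\plug}[2]{#1[\![#2]\!]}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\prodt}[2]{{\times}(#1,#2)}
\newcommand{\emul}{[\,]}
\newcommand{\fail}{\mathtt{fail}}
\newcommand{\fv}[1]{\mathtt{fv}(#1)}
\newcommand{\dom}[1]{\mathtt{dom}(#1)}
\newcommand{\rn}[1]{\ensuremath{(\mathtt{#1})}}
\newcommand{\der}{\vdash}
\newcommand{\reds}{\to^{*}}
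\newcommand{\sm}{\setminus}
\newcommand{\deft}[1]{\textbf{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{A Short Proof that Solvability = Typability + Inhabitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucciarelli, Kesner and Ronchi Della Rocca characterized the solvable
terms of a $\lambda$-calculus with pair patterns by typability and
inhabitation in a non-idempotent intersection type system $\Pu$. We give
a short, self-contained proof of their theorem. We interpret types as
sets of closed terms, with the proviso that an uninhabited multiset type
has no realizer. A single induction on typing derivations then yields
both the termination property and the inhabitation property on which the
theorem rests. The proof uses no substitution lemma, no subject
reduction, no measure on derivations and no canonical forms. Of the
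usual metatheory only subject expansion remains, and we prove it in
full.
\end{abstract}

\maketitle

\section{Introduction}

Pattern calculi model the way functional programs take their arguments
apart. In the pair pattern calculus $\Lp$ of~\cite{BKR21}, a function
may require its argument to be a pair, and the computation fails if it
receives an abstraction instead. A term is \emph{solvable} when some
head context turns it into a closed program that evaluates to a pair.

In the $\lambda$-calculus, solvability amounts to typability with
intersection types~\cite{Kri93}. With two kinds of data this is no
longer so: a typable term may use the same argument as a pair and as a
function, and no argument can meet both demands. The main theorem of
Bucciarelli, Kesner and Ronchi Della Rocca~\cite[Section~5]{BKR21} says
that unsatisfiable demands are the only further obstacle:
\begin{quote}
A term $t$ is solvable if and only if system $\Pu$ derives some
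$\Gamma\der t:C_1\to\dots\to C_m\to\pi$ in which $\pi$ is a product type
and $\Gamma,C_1,\dots,C_m$ are inhabited.
\end{quote}
In this paper we give a simpler proof of this statement
(Theorem~\ref{t:main}), for the same calculus and the same type system.

Besides subject expansion, the theorem depends on two facts:
\begin{description}
\item[(1)] a closed term having a product type reduces to a pair;
\item[(2)] if the product $\prodt AB$ is inhabited, then so are $A$ and $B$.
\end{description}
The first gives the ``if'' part. The second is needed in the ``only if''
part, to go under the patterns of a head context. It is less innocent
than it looks: to give a type $\sigma\in A$ to the first projection of
$u$ one needs $u:\prodt{[\sigma]}{\emul}$, and no rule of $\Pu$ infers
this from $u:\prodt AB$.

We obtain both facts from one realizability interpretation. The usual
interpretation of types proves~(1), but it says nothing about~(2),
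because a realized type need not be inhabited
(Example~\ref{e:proviso}). Asking realizers to be well typed would call
for the substitution lemma. We ask for less: a term realizes a multiset
type only if \emph{some} term, possibly a different one, inhabits it.
This proviso is easy to maintain, since inhabitants can be assembled by
explicit matchings that are never evaluated (Lemma~\ref{l:closing}). An
inhabitant of $\prodt AB$ then reduces to a pair of realizers of $A$ and
$B$, which is (1) and (2) at once.

\para{Relation with the original proof}
In~\cite{BKR21}, fact~(1) comes at the end of the following chain:
\begin{itemize}
\item a measure on derivations, and a substitution lemma bounding it;
\item a notion of typed occurrence, and weighted subject reduction;
\item termination of the rewriting rules other than substitution, and of
  the strategies that contract typed redexes;
\item a grammar of canonical forms, and the theorem that every typable
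  term, open or closed, reduces to one;
\item an analysis of the closed canonical forms.
\end{itemize}
Fact~(2) is then deduced from~(1) by subject reduction. For the
substitution and anti-substitution lemmas, and for the main cases of
subject reduction and expansion, that paper refers to~\cite{AKV20}. Here
the whole chain is replaced by Definition~\ref{d:real} and
Lemmas~\ref{l:matching} and~\ref{l:adequacy}. We keep from~\cite{BKR21}
the use of subject expansion, the closing of a term by inhabitants, and
the final induction on head contexts. All of these are proved below, and
no external result is assumed.

\para{Related work}
The characterization first appeared in~\cite{BKR15}, for a different
reduction relation and a more involved type system. Termination of
typable terms in pattern calculi is also proved in~\cite{AKV20} for head
reduction, and in~\cite{AKR24} for weak evaluation of closed programs
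with algebraic data types. Both papers argue by the decreasing size of
derivations, which gives them bounds on the length of evaluation as
well. Kesner, Arrial and Guerrieri~\cite{KAG24} prove an analogue of the
theorem for the distant bang calculus, building on a characterization of
typable terms by clash-free normal forms.

Our tools are classical. Interpreting types as sets of terms is Tait's
method~\cite{Tai67}, developed for intersection types in Krivine's
book~\cite{Kri93}. Building a derivability condition into such an
interpretation is the idea behind the slashes of Kleene~\cite{Kle62} and
Aczel~\cite{Acz68}, used to prove the disjunction and existence
properties of intuitionistic theories. What we add is the observation
that one such condition, placed on multiset types, makes the
normalization theory of $\Pu$ unnecessary for characterizing
solvability.

\para{Organization of the paper}
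Section~\ref{s:calculus} recalls the calculus. Section~\ref{s:types}
recalls system $\Pu$ and proves subject expansion. Section~\ref{s:real}
contains the realizability argument. The theorem follows in
Section~\ref{s:main}, and Section~\ref{s:conclusion} discusses the scope
of the proof.

\section{The Pair Pattern Calculus}\label{s:calculus}

The definitions in this section are those of~\cite{BKR21}. The syntax of
$\Lp$ is:
\[
\begin{array}{lrcl}
\text{(\deft{Patterns})} & p,q &::=& x \mid \pair pq\\
\text{(\deft{Terms})} & r,s,t,u,v,w &::=& x\mid \lambda p.t\mid \pair tu\mid tu\mid t[p/u]\mid\fail\\
\text{(\deft{List Contexts})} & \Lc &::=& \Box\mid \Lc[p/u]\\
\text{(\deft{Head Contexts})} & \Hc &::=& \Box\mid \lambda p.\Hc\mid \Hc u\mid \Hc[p/u]
\end{array}
\]
No variable occurs twice in a pattern. Both the abstraction
$\lambda p.t$ and the \deft{explicit matching} $t[p/u]$ bind the
variables $\fv p$ of $p$ in $t$. We write $\fv t$ for the set of free
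variables of $t$, $t\{x/u\}$ for the result of substituting $u$ for $x$
in $t$, and $\plug{\Hc}{t}$ for the result of filling the hole of $\Hc$
with $t$, which may capture variables. We work up to
$\alpha$-conversion, and choose bound variables distinct from each other
and from all other variables under consideration. In particular,
substitution and reduction never capture.

The \deft{reduction relation} $\to$ applies one of the following rules
to an arbitrary subterm:
\[
\begin{array}{lrcl}
\rn{dB} & \plug{\Lc}{\lambda p.t}\,u &\mapsto& \plug{\Lc}{\,t[p/u]\,}\\[2pt]
\rn{subs} & t[x/u] &\mapsto& t\{x/u\}\\[2pt]
\rn{match} & t[\pair{p_1}{p_2}/\plug{\Lc}{\pair{u_1}{u_2}}\,] &\mapsto&
   \plug{\Lc}{\,t[p_1/u_1][p_2/u_2]\,}
\end{array}
\]
or one of six \deft{failure rules}, which rewrite to $\fail$ the terms
\begin{gather*}
t[\pair{p_1}{p_2}/\plug{\Lc}{\lambda q.u}\,],\qquad
\plug{\Lc}{\pair tu}\,v,\qquad
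t[\pair{p_1}{p_2}/\fail],\\
\plug{\Lc}{\fail}\ \ (\Lc\neq\Box),\qquad
\fail\;t,\qquad
\lambda p.\fail .
\end{gather*}
We write $\reds$ for zero or more steps.

\begin{definition}
We call $t$ \deft{solvable} when, for some head context $\Hc$, the term
$\plug{\Hc}{t}$ is closed and reduces to a term of the form $\pair uv$.
\end{definition}

\section{The Type System $\Pu$}\label{s:types}

Types are built from constants $\alpha$ and finite, possibly empty,
multisets:
\[
\begin{array}{lrcl}
\text{(\deft{Types})} & \sigma,\tau &::=& \alpha\mid \pi\mid A\to\sigma\\
\text{(\deft{Product Types})} & \pi &::=& \prodt AB\\
\text{(\deft{Multiset Types})} & A,B,C &::=& [\sigma_k]_{k\in K}
\end{array}
\]
The letter $\mu$ stands for a type or a multiset type. An
\deft{environment} $\Gamma,\Delta,\Theta$ maps each variable to a
multiset type, and all but finitely many to $\emul$. Multiset union, and
its pointwise extension to environments, are written $+$. The
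environment $x:A$ maps $x$ to $A$ and every other variable to $\emul$.
We omit the everywhere empty environment from judgements. The
environment $\Gamma\sm p$ is empty on $\fv p$ and agrees with $\Gamma$
elsewhere. Finally, we extend $\Gamma$ from variables to patterns by
\[
\Gamma(\pair pq):=[\prodt{\Gamma(p)}{\Gamma(q)}].
\]
The typing rules are in Figure~\ref{f:rules}.

\begin{figure}[ht]
\begin{gather*}
\frac{}{x:[\sigma]\der x:\sigma}\ \rn{ax}
\qquad\qquad
\frac{(\Gamma_k\der t:\sigma_k)_{k\in K}}
     {\sum_{k\in K}\Gamma_k\der t:[\sigma_k]_{k\in K}}\ \rn{many}
\\[8pt]
\frac{\Gamma\der t:\sigma}
     {\Gamma\sm p\der\lambda p.t:\Gamma(p)\to\sigma}\ \rn{abs}
\qquad\qquad
\frac{\Gamma\der t:A\to\sigma\qquad\Delta\der u:A}
     {\Gamma+\Delta\der tu:\sigma}\ \rn{app}
\\[8pt]
\frac{\Gamma\der t:A\qquad\Delta\der u:B}
     {\Gamma+\Delta\der\pair tu:\prodt AB}\ \rn{pair}
\qquad\qquad
\frac{\Gamma\der t:\sigma\qquad\Delta\der u:\Gamma(p)}
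     {(\Gamma\sm p)+\Delta\der t[p/u]:\sigma}\ \rn{sub}
\end{gather*}
\caption{System $\Pu$.}\label{f:rules}
\end{figure}

\begin{remark}
In~\cite{BKR21}, rules \rn{abs} and \rn{sub} have a multiset $A$ in
place of $\Gamma(p)$, and an extra premise $\Gamma|_p\Vdash p:A$, where
$\Gamma|_p$ is the restriction of $\Gamma$ to $\fv p$. This auxiliary
judgement is generated by
\[
\frac{}{x:A\Vdash x:A}
\qquad\qquad
\frac{\Gamma\Vdash p:A\qquad\Delta\Vdash q:B\qquad\fv p\cap\fv q=\emptyset}
     {\Gamma+\Delta\Vdash\pair pq:[\prodt AB]}\,.
\]
By induction on $p$, we have $\Delta\Vdash p:A$ exactly when $\Delta$ is
empty outside $\fv p$ and $A=\Delta(p)$. So the extra premise says that
$A=\Gamma(p)$, and the two presentations derive the same typings of
terms. The notation $\Gamma(p)$ is suggested
in~\cite[Section~3.1]{BKR21}.
\end{remark}

Each rule preserves \deft{relevance}: if $\Gamma\der t:\mu$ and
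$x\notin\fv t$, then $\Gamma(x)=\emul$.

\subsection{Inhabitation}

An \deft{inhabitant} of $\mu$ is a closed term $u$ such that
$\der u:\mu$. An environment $\Gamma$ is \deft{inhabited} if every
$\Gamma(x)$ is. By rule \rn{many}, a closed term inhabits $A$ exactly
when it inhabits every element of $A$. Hence all closed terms inhabit
$\emul$, and an inhabitant of $A+B$ inhabits both $A$ and $B$. In
particular, if $\Gamma+\Delta$ is inhabited, then so are $\Gamma$ and
$\Delta$.

\begin{lemma}[Closing]\label{l:closing}
If $\Gamma\der t:\mu$ and $\Gamma$ is inhabited, then $\plug{\Lc}{t}$
inhabits $\mu$ for some list context $\Lc$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the free variables of $t$, let $u_i$ inhabit
$\Gamma(x_i)$, and take $\Lc=\Box[x_1/u_1]\cdots[x_n/u_n]$. Then
$\plug{\Lc}{t}$ is closed. If $\mu$ is a type, apply \rn{sub} $n$ times;
the final environment is empty by relevance. If $\mu$ is a multiset, do
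this for each premise $\Gamma_k\der t:\sigma_k$ of \rn{many}. The same
$\Lc$ serves for every $k$, because $u_i$ also inhabits $\Gamma_k(x_i)$.
\end{proof}

\subsection{Subject Expansion}

The next property is known~\cite{AKV20,BKR21}. We include a complete
proof.

\begin{lemma}[Subject Expansion]\label{l:expansion}
If $t\to t'$ and $\Gamma\der t':\sigma$, then $\Gamma\der t:\sigma$.
\end{lemma}

\begin{proof}
Write $t'\preceq t$ when $\Gamma\der t':\sigma$ implies
$\Gamma\der t:\sigma$ for all $\Gamma$ and $\sigma$. By \rn{many}, the
implication then holds for multiset types too. The preorder $\preceq$ is
compatible with all term constructors, since a typing rule sees the
immediate subterms only through their typings. So it suffices to show
that $t\mapsto t'$ implies $t'\preceq t$. For the failure rules this is
vacuous, as no judgement $\Gamma\der\fail:\sigma$ is derivable.
\begin{itemize}
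\item \emph{Rule \rn{subs}.} In view of \rn{sub}, it is enough to show
that $\Gamma\der t\{x/u\}:\mu$ implies
\[
\Theta\der t:\mu,\qquad \Delta\der u:\Theta(x),\qquad
\Gamma=(\Theta\sm x)+\Delta
\]
for some $\Theta,\Delta$. We use induction on the derivation. If $\mu$
is a type and $t=x$, take $\Theta=x:[\mu]$ and $\Delta=\Gamma$. If $\mu$
is a type and $t$ is another variable, take $\Theta=\Gamma$ and $\Delta$
empty. Otherwise the last rule is \rn{many} or the rule for the
outermost constructor of $t$. Its premises have the form
$\Gamma_i\der t_i\{x/u\}:\mu_i$, and the induction hypothesis provides
$\Theta_i,\Delta_i$ for each of them. If the rule binds a pattern $p$,
then $p$ contains neither $x$ nor a free variable of $u$, so $\Delta_i$
is empty on $\fv p$ and $\Theta_i(p)=\Gamma_i(p)$. Thus the same rule
applies to the premises $\Theta_i\der t_i:\mu_i$. It gives
$\Theta\der t:\mu$ with $\Theta(x)=\sum_i\Theta_i(x)$ and
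$\Gamma=(\Theta\sm x)+\sum_i\Delta_i$. Merging the instances of
\rn{many} that derive the judgements $\Delta_i\der u:\Theta_i(x)$, we
get $\sum_i\Delta_i\der u:\Theta(x)$.

\item \emph{Rule \rn{dB} with $\Lc=\Box$.} An instance of \rn{sub}
typing $t[p/u]$ can be replaced by \rn{abs} followed by \rn{app}, which
give the same typing to $(\lambda p.t)u$.

\item \emph{Rule \rn{match} with $\Lc=\Box$.} The variables of $p_2$
occur neither in $p_1$ nor in $u_1$. By relevance, a typing of
$t[p_1/u_1][p_2/u_2]$ therefore comes from $\Gamma\der t:\sigma$ and
$\Delta_i\der u_i:\Gamma(p_i)$ for $i=1,2$, and its environment is
$(\Gamma\sm\pair{p_1}{p_2})+\Delta_1+\Delta_2$. Rules \rn{pair},
\rn{many} and \rn{sub} give the same typing to
$t[\pair{p_1}{p_2}/\pair{u_1}{u_2}]$.

\item \emph{Rules \rn{dB} and \rn{match} with arbitrary $\Lc$.} Both
have the form $\plug{\Ec}{\plug{\Lc}{s}}\mapsto\plug{\Lc}{r}$, where
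$\Ec$ is $\Box\,u$ or $t[\pair{p_1}{p_2}/\Box]$, and we have just shown
that $r\preceq\plug{\Ec}{s}$. It remains to see that
$\plug{\Lc}{\plug{\Ec}{s}}\preceq\plug{\Ec}{\plug{\Lc}{s}}$. This
follows by induction on $\Lc$ from
\[
\plug{\Ec}{w}\,[q/v]\ \preceq\ \plug{\Ec}{\,w[q/v]\,}
\qquad\text{if no variable of $q$ occurs in $\Ec$.}
\]
To check the latter, note that a derivation of a type for
$\plug{\Ec}{w}$ uses exactly one typing $\Gamma\der w:\tau$ of the term
in the hole (for the second form of $\Ec$, because the multiset type of
a pair pattern is a singleton). Its environment is $\Gamma+\Theta$,
where $\Theta$ comes from $\Ec$ and is thus empty on $\fv q$. A typing
of $\plug{\Ec}{w}\,[q/v]$ therefore has one more premise
$\Delta\der v:\Gamma(q)$, and environment $(\Gamma\sm q)+\Theta+\Delta$.
We get the same typing for $\plug{\Ec}{\,w[q/v]\,}$ by first deriving
$(\Gamma\sm q)+\Delta\der w[q/v]:\tau$ and then applying the rules
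for~$\Ec$. \qedhere
\end{itemize}
\end{proof}

\section{Realizability for System $\Pu$}\label{s:real}

We now interpret types by the behaviour of closed terms. The proviso
announced in the introduction is in the last clause.

\begin{definition}\label{d:real}
The set $\R(\mu)$ of \deft{realizers} of $\mu$ is defined by induction
on $\mu$:
\begin{align*}
\R(\alpha) &:= \emptyset,\\
\R(\prodt AB) &:= \{t\text{ closed}\mid t\reds\pair uv
   \text{ for some } u\in\R(A),\ v\in\R(B)\},\\
\R(A\to\sigma) &:= \{t\text{ closed}\mid tu\in\R(\sigma)
   \text{ for all } u\in\R(A)\},\\
\R(A) &:= \{t\text{ closed}\mid t\in\R(\sigma)\text{ for all }\sigma\in A,
   \text{ and $A$ is inhabited}\}.
\end{align*}
\end{definition}

We use three properties of these sets.
\begin{description}
\item[(R1)] If $\R(A)\neq\emptyset$, then $A$ is inhabited.
\item[(R2)] $\R(A+B)\subseteq\R(A)$.
\item[(R3)] If $t$ is closed and $t\reds t'\in\R(\mu)$, then $t\in\R(\mu)$.
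\end{description}
The first holds by definition, and the second because an inhabitant of
$A+B$ inhabits $A$. The third is an immediate induction on $\mu$, using
$tu\reds t'u$ in the arrow case.

\begin{example}\label{e:proviso}
Without the proviso, (R1) would fail. Every closed term vacuously
realizes $\tau=[\alpha]\to\prodt{\emul}{\emul}$. But $[\tau]$ is not
inhabited: by inspection of the rules, $\alpha$ occurs an even number of
times in every derivable judgement.
\end{example}

A \deft{substitution} $\theta$ is a map from a finite set $\dom\theta$
of variables to closed terms, and $t\theta$ is the result of applying it
to $t$. We write $\theta\models\Gamma$ when $\theta(x)\in\R(\Gamma(x))$
for all $x\in\dom\theta$. By (R2), $\theta\models\Gamma+\Delta$ implies
$\theta\models\Gamma$ and $\theta\models\Delta$.

The first lemma says that matching a pattern against a realizer
succeeds, and binds the variables of the pattern to realizers.

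\begin{lemma}[Matching]\label{l:matching}
If $u\in\R(\Gamma(p))$, then there is a substitution $\eta\models\Gamma$
with $\dom\eta=\fv p$ such that $s[p/u]\reds s\eta$ for every term $s$.
\end{lemma}

\begin{proof}
By induction on $p$. If $p=x$, put $\eta(x)=u$ and use \rn{subs}. If
$p=\pair{p_1}{p_2}$, then $u$ realizes
$\prodt{\Gamma(p_1)}{\Gamma(p_2)}$, so $u\reds\pair{u_1}{u_2}$ with
$u_i\in\R(\Gamma(p_i))$. The induction hypothesis gives $\eta_1$ and
$\eta_2$, whose domains are disjoint. Their union is the required
$\eta$, because
\[
s[p/u]\ \reds\ s[p/\pair{u_1}{u_2}]\ \to\ s[p_1/u_1][p_2/u_2]
\ \reds\ (s\eta_1)[p_2/u_2]\ \reds\ s\eta_1\eta_2.\qedhere
\]
\end{proof}

\begin{lemma}[Adequacy]\label{l:adequacy}
If $\Gamma\der t:\mu$, $\theta\models\Gamma$ and
$\fv t\subseteq\dom\theta$, then $t\theta\in\R(\mu)$.
\end{lemma}

\begin{proof}
By induction on the derivation. Note that $t\theta$ is closed.
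\begin{itemize}
\item \rn{ax}: we have $\theta(x)\in\R([\sigma])\subseteq\R(\sigma)$.

\item \rn{app} and \rn{pair}: by (R2), the induction hypothesis applies
to both premises with the same $\theta$. We conclude by the definition
of $\R(A\to\sigma)$ and of $\R(\prodt AB)$, respectively.

\item \rn{many}, with $\mu=A$: by (R2) and the induction hypothesis,
$t\theta\in\R(\sigma)$ for all $\sigma\in A$. We must also check that
$A$ is inhabited. If $x\in\fv t$, then $\theta(x)\in\R(\Gamma(x))$, so
$\Gamma(x)$ is inhabited by (R1). For any other $x$ we have
$\Gamma(x)=\emul$. Thus $\Gamma$ is inhabited, and so is $A$ by
Lemma~\ref{l:closing}.

\item \rn{abs} and \rn{sub}: here $t$ is $\lambda p.s$ or $s[p/u]$, with
a premise $\Theta\der s:\sigma$, and $\theta\models\Theta\sm p$. We may
assume that $\fv p$ is disjoint from $\dom\theta$. We claim that
\[
(s\theta)[p/w]\in\R(\sigma)\qquad\text{for all }w\in\R(\Theta(p)).
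\]
Indeed, Lemma~\ref{l:matching} gives $\eta\models\Theta$ with domain
$\fv p$ such that $(s\theta)[p/w]\reds s\theta\eta$. Since
$\theta\cup\eta\models\Theta$ and
$\fv s\subseteq\dom{\theta\cup\eta}$, the induction hypothesis gives
$s\theta\eta\in\R(\sigma)$. The claim follows by (R3).

For \rn{abs}, we have $(t\theta)w\to(s\theta)[p/w]$, so the claim and
(R3) give $t\theta\in\R(\Theta(p)\to\sigma)$. For \rn{sub}, the
induction hypothesis on the second premise gives
$u\theta\in\R(\Theta(p))$, and we apply the claim with $w=u\theta$.
\qedhere
\end{itemize}
\end{proof}

The two facts of the introduction follow, the second one for arbitrary
patterns.

\begin{corollary}\label{c:facts}\mbox{}
\begin{enumerate}
\item Every inhabitant of a product type reduces to a pair.
\item If $\Gamma(p)$ and $\Gamma\sm p$ are inhabited, then so is $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:adequacy} with the empty substitution, every inhabitant
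of $\mu$ belongs to $\R(\mu)$. This gives~(1). In~(2), it shows that
$\R(\Gamma(p))$ is non-empty. For $x\in\fv p$, the set $\R(\Gamma(x))$
is then non-empty by Lemma~\ref{l:matching}, so $\Gamma(x)$ is inhabited
by (R1). On the other variables $\Gamma$ agrees with $\Gamma\sm p$.
\end{proof}

\section{Characterizing Solvability}\label{s:main}

We can now prove the main theorem of~\cite{BKR21}.

\begin{theorem}[Characterizing Solvability]\label{t:main}
A term $t$ is solvable if and only if system $\Pu$ derives a judgement
\[
\Gamma\der t:C_1\to\dots\to C_m\to\pi\qquad(m\geq0)
\]
in which $\pi$ is a product type and $\Gamma,C_1,\dots,C_m$ are
inhabited.
\end{theorem}

\begin{proof}
Call a derivable judgement of this form a \emph{good typing} of $t$.

\smallskip\noindent(if) By Lemma~\ref{l:closing}, some $\plug{\Lc}{t}$
inhabits $C_1\to\dots\to C_m\to\pi$. Let $v_j$ inhabit $C_j$, and let
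$\Hc$ be the head context $\Lc\,v_1\cdots v_m$. By rule \rn{app},
$\plug{\Hc}{t}$ inhabits $\pi$. It is therefore closed, and it reduces
to a pair by Corollary~\ref{c:facts}(1).

\smallskip\noindent(only if) Let $\plug{\Hc}{t}\reds\pair uv$. Rules
\rn{many} and \rn{pair} give $\der\pair uv:\prodt{\emul}{\emul}$. By
Lemma~\ref{l:expansion} we get
$\der\plug{\Hc}{t}:\prodt{\emul}{\emul}$, which is a good typing. By
induction on $\Hc$, it now suffices to show that a term $s$ has a good
typing whenever $sw$, $\lambda p.s$ or $s[p/w]$ has one. We check that
in each case the first premise of the last rule is good.
\begin{itemize}
\item For $sw$, the premises are $\Gamma\der s:A\to\sigma$ and
$\Delta\der w:A$, and the conclusion $\Gamma+\Delta\der sw:\sigma$ is
good. Then $\Gamma$ and $\Delta$ are inhabited, and so is $A$ by
Lemma~\ref{l:closing}.

\item For $\lambda p.s$, the premise is $\Gamma\der s:\sigma$, and the
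conclusion $\Gamma\sm p\der\lambda p.s:\Gamma(p)\to\sigma$ is good. Then
$\Gamma\sm p$ and $\Gamma(p)$ are inhabited, and so is $\Gamma$ by
Corollary~\ref{c:facts}(2).

\item For $s[p/w]$, the premises are $\Gamma\der s:\sigma$ and
$\Delta\der w:\Gamma(p)$, and the conclusion
$(\Gamma\sm p)+\Delta\der s[p/w]:\sigma$ is good. Then $\Gamma\sm p$ and
$\Delta$ are inhabited. Hence $\Gamma(p)$ is inhabited by
Lemma~\ref{l:closing}, and $\Gamma$ by Corollary~\ref{c:facts}(2).
\qedhere
\end{itemize}
\end{proof}

\section{Conclusion and Further Work}\label{s:conclusion}

Solvability is defined by the behaviour of closed programs, and its
characterization needs no normalization theorem for open terms. Blocked
matchings, which shape the canonical forms of~\cite{BKR21}, never have
to be analysed. Nor does any typing have to be carried forward along a
reduction: realizers take care of evaluation, and inhabitants are only
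required to exist.

The paper~\cite{BKR21} also proves that the typable terms are those
having a canonical form, and that inhabitation in $\Pu$ is decidable.
These are separate results, which we neither use nor reprove. Unlike the
counting arguments of~\cite{AKV20,AKR24}, our proof gives no bound on
the length of evaluation.

The realizability argument depends on the shape of patterns only through
Lemma~\ref{l:matching}. It would be interesting to try the same method
on the algebraic data types of~\cite{AKR24} and on the bang calculus
of~\cite{KAG24}.

\begin{thebibliography}{9}

\bibitem{Acz68}
P.~Aczel.
Saturated intuitionistic theories.
In \emph{Contributions to Mathematical Logic}, pages 1--11.
North-Holland, 1968.

\bibitem{AKR24}
S.~Alves, D.~Kesner, and M.~Ramos.
Extending the quantitative pattern-matching paradigm.
In \emph{APLAS 2024}, LNCS 15194, pages 84--105. Springer, 2024.
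arXiv:2408.11007.

\bibitem{AKV20}
S.~Alves, D.~Kesner, and D.~Ventura.
A quantitative understanding of pattern matching.
In \emph{TYPES 2019}, LIPIcs 175, 2020. arXiv:1912.01914.

\bibitem{BKR15}
A.~Bucciarelli, D.~Kesner, and S.~Ronchi Della Rocca.
Observability for pair pattern calculi.
In \emph{TLCA 2015}, LIPIcs 38, pages 123--137, 2015.

\bibitem{BKR21}
A.~Bucciarelli, D.~Kesner, and S.~Ronchi Della Rocca.
Solvability = Typability + Inhabitation.
\emph{Logical Methods in Computer Science}, 17(1):7:1--7:27, 2021.
arXiv:1812.06009.

\bibitem{KAG24}
D.~Kesner, V.~Arrial, and G.~Guerrieri.
Meaningfulness and genericity in a subsuming framework.
In \emph{FSCD 2024}, LIPIcs 299, article~1, 2024. arXiv:2404.06361.

\bibitem{Kle62}
S.~C. Kleene.
Disjunction and existence under implication in elementary intuitionistic
formalisms.
\emph{Journal of Symbolic Logic}, 27(1):11--18, 1962.

\bibitem{Kri93}
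J.-L. Krivine.
\emph{Lambda-Calculus, Types and Models}.
Ellis Horwood, 1993.

\bibitem{Tai67}
W.~W. Tait.
Intensional interpretations of functionals of finite type~I.
\emph{Journal of Symbolic Logic}, 32(2):198--212, 1967.

\end{thebibliography}

\end{document}
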